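\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\Ew}{\dot{\mathcal E}}

\begin{document}

\title[Condensers with intersecting plates]{Constrained Riesz energy problems for condensers with intersecting plates: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the solvability theorem of Dragnev, Fuglede, Hardin, Saff and Zorii for the constrained minimum $\alpha$-Riesz energy problem on a generalized condenser. As stated, that theorem is false, and we give counterexamples for every $n\geqslant3$ and $\alpha\in(0,n)$. We then prove a corrected theorem by a short argument based on Fatou's lemma. All the original conclusions hold, with no restriction on the number of touching points, if finite energy is understood in the weak sense. For the standard energy they hold if and only if a certain mutual energy is finite, and in particular whenever the constraints on the positive and on the negative plates have finite mutual energy.
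\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence of minimizers in the constrained Gauss variational problem for the Riesz kernel $\kappa(x,y)=|x-y|^{\alpha-n}$ on $\mathbb R^n$, where $n\geqslant3$ and $0<\alpha<n$. One is given finitely many closed plates $A_i$ with signs $s_i=\pm1$, and minimizes the energy of $\sum s_i\mu^i$ in an external field. Each $\mu^i$ is a normalized positive measure of finite energy on $A_i$, majorized by a constraint $\sigma^i$ of finite weighted mass. Let $A^+$ and $A^-$ be the unions of the positive and of the negative plates.

The main theorem of Dragnev, Fuglede, Hardin, Saff and Zorii \cite[Theorem~7.1]{DFHSZ} assumes that
\begin{equation}\label{one}
\overline{A^+}\cap\overline{A^-}\ \text{ contains at most one point,}
\end{equation}
the closures being taken in $\mathbb R^n\cup\{\infty\}$. It asserts that minimizers then exist, form a vaguely compact set, and are the limits of all minimizing sequences. We call a problem with these properties \emph{well posed} (Definition~\ref{def-wp}).

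\emph{This assertion is false, so it cannot be proved as stated.} Theorem~\ref{th-counter} gives an explicit counterexample for the Coulomb kernel with no external field, and Theorem~\ref{th-counter2} gives one for every $n$ and $\alpha$. In these examples the minimizing sequences do converge, but the positive and negative parts of the limit both have infinite energy.

Our main result, Theorem~\ref{th-main}, shows that nothing else can go wrong. Without assuming (\ref{one}), it establishes the following.
\begin{itemize}
\item The problem is always well posed if only the signed measure $\sum s_i\mu^i$ is required to have finite energy, in a weak sense.
\item The original problem is well posed if the positive and negative parts of the limit have finite mutual energy. Otherwise it has no solution.
\item In particular, the original problem is well posed if the constraints on $A^+$ and on $A^-$ have finite mutual energy. This includes \cite[Theorem~6.1]{DFHSZ} and the case of an empty intersection in (\ref{one}).
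\end{itemize}
As a supplement, Theorem~\ref{th-cone} shows that the original assertion is true when $A^+$ and $A^-$ meet nontangentially.

The argument in \cite{DFHSZ} passes through completeness theorems for spaces of signed measures. These are reduced by the Kelvin transformation to \cite[Theorem~1]{Z95}, which rests on Deny's distributions of finite energy \cite{D}. It is this completeness that fails (Remark~\ref{rem-compl}). We instead write the energy as an integral of squares of \emph{vaguely continuous} linear functionals. By Fatou's lemma the energy of signed measures is then vaguely lower semicontinuous, and the direct method applies. No completeness theorem, Kelvin transformation or Fourier analysis is needed, and compact and noncompact plates are treated together.

\begin{remark}\label{rem-intr}
The representation in Lemma~\ref{l-squares} is a variant of the decomposition of Fefferman and de la Llave \cite{FL} (see also \cite{HS}), with tent functions replacing indicators of balls. The use of the parallelogram identity is classical and occurs in \cite[Section~5]{DFHSZ}, as does a form of our compactness statement. For the logarithmic kernel, the direct method was applied to vector problems with overlapping sets in \cite{BKMW,HK}. Constrained problems for general kernels are studied in \cite{Z10,FZ17}.

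The closest later work is that of Fuglede and Zorii \cite{FZ19,FZ18,Z19}. Prompted by the example in \cite[Appendix]{DFHSZ2}, they introduced a weak Riesz energy and showed that minimizers for touching plates may have infinite standard energy. The idea of passing to a weak energy is theirs. Their existence theorems concern $\alpha\leqslant2$ and two plates, one of which is the complement of a domain, and rely on balayage and Green kernels. The pairs of concentric spheres in Theorem~\ref{th-counter} are adapted from \cite[Theorem~4.6]{DFHSZ}, and this way of exhibiting incompleteness goes back to Cartan \cite{C}. To our knowledge, the failure of \cite[Theorem~7.1]{DFHSZ} has not been pointed out before.
\end{remark}

\section{Preliminaries}

All measures are real Radon measures on $\mathbb R^n$. Vague convergence means convergence on continuous functions of compact support; on positive measures this topology is metrizable. We write $\langle u,\mu\rangle:=\int u\,d\mu$ and $\kappa(\mu,\nu):=\iint\kappa\,d\mu\,d\nu$. A measure $\nu$ has \emph{finite (standard) energy} if $\kappa(|\nu|,|\nu|)<\infty$. A Borel set has \emph{zero capacity} if it is null for every positive measure of finite energy.

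For $z\in\mathbb R^n$ and $r>0$ put
\[
\varphi_{z,r}(x):=\bigl(1-|x-z|/r\bigr)^+,\qquad T\nu(z,r):=\langle\varphi_{z,r},\nu\rangle .
\]
For every signed measure $\nu$, the function $T\nu$ is finite and continuous. Let $dm:=C_0\,r^{\alpha-2n-1}\,dz\,dr$, with a constant $C_0>0$ to be fixed in the next proof, and define the \emph{weak energy} of $\nu$ by\footnote{For bounded $\nu$, Plancherel's theorem identifies $\|\nu\|^2$ with a constant multiple of Deny's energy $\int|\widehat\nu(\xi)|^2|\xi|^{-\alpha}\,d\xi$. We shall not use this.}
\[
\|\nu\|^2:=\int(T\nu)^2\,dm\in[0,\infty].
\]

\begin{lemma}\label{l-squares}
For a suitable $C_0$ the following assertions hold.
\begin{itemize}
\item[\rm(i)] $\kappa(\mu,\nu)=\int T\mu\,T\nu\,dm$ if $\mu,\nu$ are both positive, or both of finite energy.
\item[\rm(ii)] If $\nu_k\to\nu$ vaguely, then $\|\nu\|\leqslant\liminf\|\nu_k\|$.
\item[\rm(iii)] If $\|\nu\|=0$, then $\nu=0$.
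\end{itemize}
\end{lemma}

\begin{proof}
By scaling and rotation invariance, $\int\varphi_{z,r}(x)\varphi_{z,r}(y)\,dz=r^n\psi(|x-y|/r)$, where $\psi\geqslant0$ is continuous, $\psi(0)>0$, and $\psi=0$ on $[2,\infty)$. The substitution $s=|x-y|/r$ gives
\[
\int\varphi_{z,r}(x)\varphi_{z,r}(y)\,dm=C_0\,|x-y|^{\alpha-n}\int_0^2\psi(s)s^{n-\alpha-1}\,ds
\]
for $x\ne y$, and both sides are infinite for $x=y$. The last integral is finite and positive, and we take $C_0$ to be its reciprocal. Now (i) follows from Tonelli's theorem for positive measures, and then by bilinearity for measures of finite energy.

In (ii) we have $T\nu_k\to T\nu$ pointwise, so Fatou's lemma applies. In (iii) the continuous function $T\nu$ vanishes identically. Thus $\nu*\varphi_{0,r}=0$ for all $r$, and since $\varphi_{0,r}/\int\varphi_{0,r}\,dx$ is an approximate identity as $r\to0$, we get $\nu=0$.
\end{proof}

Integrating $(a+b)^2=(a-b)^2+4ab$, we obtain from (i) the identity in $[0,\infty]$
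\begin{equation}\label{plusminus}
\|\mu+\nu\|^2=\|\mu-\nu\|^2+4\kappa(\mu,\nu)\quad\text{for all positive }\mu,\nu.
\end{equation}

\section{The constrained weighted minimum energy problem}

\subsection{Statement of the problem}
The data are those of \cite{DFHSZ}. A \emph{generalized condenser} $\mathbf A=(A_i)_{i\in I}$ is a finite family of closed sets with signs $s_i=\pm1$ such that $A^+\cap A^-$ has zero capacity. For each $i$ we fix a number $a_i>0$, a continuous function $g_i$ with $\inf g_i>0$, and a positive measure $\sigma^i$ with support $A_i$ such that
\begin{equation}\label{bounded}
a_i<\langle g_i,\sigma^i\rangle<\infty.
\end{equation}
In particular, $\sigma^i$ is bounded. For a vector measure $\bmu=(\mu^i)_{i\in I}$ write
\[
\mu_\pm:=\sum_{s_i=\pm1}\mu^i,\qquad R\bmu:=\mu_+-\mu_-,
\]
and define $\sigma_\pm$ in the same way. We say that $\bmu_k\to\bmu$ \emph{vaguely} if this holds for each component, and \emph{strongly} if $\|R\bmu_k-R\bmu\|\to0$.

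Let $\mathfrak M$ be the convex set of all $\bmu$ such that, for every $i$,
\[
0\leqslant\mu^i\leqslant\sigma^i,\qquad\langle g_i,\mu^i\rangle=a_i,\qquad\mu^i\text{ vanishes on Borel sets of zero capacity}.
\]
For $\bmu\in\mathfrak M$ the measures $\mu_+$ and $\mu_-$ are mutually singular, so $\mu_\pm=(R\bmu)^\pm$. The plates are called \emph{mutually essentially disjoint} if $A_i\cap A_j$ has zero capacity for all $i\ne j$. In that case $\mu^i=s_i(R\bmu)|_{A_i}$, and so $R$ is injective on $\mathfrak M$.

The external field $(f_i)_{i\in I}$ is of one of two kinds. In \emph{Case}~I each $f_i\colon\mathbb R^n\to[0,\infty]$ is lower semicontinuous (l.s.c.). In \emph{Case}~II we have $f_i=s_i\int\kappa(\cdot,y)\,d\zeta(y)$, where $\zeta$ is a signed measure of finite energy. Define on $\mathfrak M$
\[
G(\bmu):=\begin{cases}\|R\bmu\|^2+2\sum_i\langle f_i,\mu^i\rangle&\text{in Case I},\\[2pt]
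\|R\bmu+\zeta\|^2-\|\zeta\|^2&\text{in Case II}.\end{cases}
\]
This functional is convex and bounded below. Consider the two convex classes
\[
\Ew:=\{\bmu\in\mathfrak M:\ G(\bmu)<\infty\},\qquad
\E:=\{\bmu\in\Ew:\ \|\mu^i\|<\infty\text{ for all }i\}.
\]
By Lemma~\ref{l-squares}(i), $\E$ is exactly the admissible class of \cite[Problem~5.1]{DFHSZ}. On it, $G$ and strong convergence have the same meaning as in that paper. As there, we assume throughout that $\E\ne\varnothing$.

\begin{problem}\label{pr}
Minimize $G$ over $\mathcal K$, where $\mathcal K=\E$ (the \emph{standard problem}) or $\mathcal K=\Ew$ (the \emph{weak problem}).
\end{problem}

\begin{definition}\label{def-wp}
Problem~\ref{pr} is \emph{well posed} if its solutions form a nonempty vaguely compact set, and every minimizing sequence converges to every solution strongly, and also vaguely when the plates are mutually essentially disjoint.
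\end{definition}

In these terms, \cite[Theorem~7.1]{DFHSZ} states that the standard problem is well posed whenever (\ref{one}) holds.

\subsection{Auxiliary results}
The components of $\bmu$ all have finite energy if and only if $\|\mu_++\mu_-\|<\infty$. Since $\|R\bmu\|<\infty$ on $\Ew$, identity (\ref{plusminus}) yields
\begin{equation}\label{classes}
\E=\{\bmu\in\Ew:\ \kappa(\mu_+,\mu_-)<\infty\}.
\end{equation}

\begin{lemma}\label{l-compact}
The set $\mathfrak M$ is vaguely compact, and $G$ is vaguely l.s.c.\ on it.
\end{lemma}

\begin{proof}
Given a sequence $\bmu_k\in\mathfrak M$, write $\mu_k^i=h_k^i\sigma^i$ with $0\leqslant h^i_k\leqslant1$. Along a subsequence, $h_k^i\to h^i$ weak* in $L^\infty(\sigma^i)$ for every $i$, and $0\leqslant h^i\leqslant1$. With $\mu^i:=h^i\sigma^i$ we thus have $\langle u,\mu_k^i\rangle\to\langle u,\mu^i\rangle$ for all $u\in L^1(\sigma^i)$. By (\ref{bounded}) we may take $u=g_i$, or the indicator of a Borel set of zero capacity. Hence $\bmu\in\mathfrak M$, and the convergence is vague.

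The second assertion follows from Lemma~\ref{l-squares}(ii), since in Case~I each $f_i$ is an increasing limit of nonnegative continuous functions of compact support.
\end{proof}

\section{On the solvability of Problem~\ref{pr}}

\begin{theorem}\label{th-main}
Let $\mathbf A$ be any generalized condenser, let {\rm(\ref{bounded})} hold, and let Case~{\rm I} or Case~{\rm II} take place.
\begin{itemize}
\item[\rm(a)] The weak problem is well posed.
\item[\rm(b)] There is a signed measure $\nu$ such that $\|R\bmu_k-\nu\|\to0$ for every minimizing sequence of the standard problem. That problem is well posed if $\kappa(\nu^+,\nu^-)<\infty$, and has no solution if $\kappa(\nu^+,\nu^-)=\infty$.
\item[\rm(c)] The standard problem is well posed whenever
\begin{equation}\label{mutual}
\kappa(\sigma_+,\sigma_-)<\infty.
\end{equation}
\end{itemize}
\end{theorem}

\begin{example}
Since $\sigma_\pm$ are bounded, (\ref{mutual}) holds if $A^+$ and $A^-$ are at positive distance, and in particular if the intersection in (\ref{one}) is empty. By the Cauchy--Schwarz inequality it also holds if every $\sigma^i$ has finite energy. This is the situation in \cite[Examples~6.3 and~7.2]{DFHSZ}. It is also the situation in \cite[Theorem~6.1]{DFHSZ}, where $A_i$ is compact and the potential of $\sigma^i$ is continuous on $A_i$. These results are therefore contained in (c).
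\end{example}

\subsection{Proof of Theorem~\ref{th-main}}
Let $\mathcal K$ be either $\E$ or $\Ew$, and let $d:=\inf_{\mathcal K}G$, a finite number. The set of vague limits of minimizing sequences is
\[
\Lambda:=\bigcap_{\varepsilon>0}\operatorname{Cl}\,\{\bmu\in\mathcal K:\ G(\bmu)\leqslant d+\varepsilon\},
\]
where $\operatorname{Cl}$ denotes vague closure in $\mathfrak M$. By Lemma~\ref{l-compact}, $\Lambda$ is nonempty and compact, and $G\leqslant d$ on $\Lambda$. Hence $\Lambda\subset\Ew$, and the set of solutions is $\Lambda\cap\mathcal K$.

For $\bmu,\bmu'\in\mathcal K$, the parallelogram identity in $L^2(m)$ and the convexity of $\mathcal K$ give
\[
\|R\bmu-R\bmu'\|^2=2G(\bmu)+2G(\bmu')-4G\Bigl(\frac{\bmu+\bmu'}2\Bigr)\leqslant2G(\bmu)+2G(\bmu')-4d.
\]
Let $\bmu'$ run through a minimizing sequence that converges vaguely to $\bla\in\Lambda$. By Lemma~\ref{l-squares}(ii),
\[
\|R\bmu-R\bla\|^2\leqslant2\bigl(G(\bmu)-d\bigr)\quad\text{for all }\bmu\in\mathcal K,\ \bla\in\Lambda.
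\]
Thus every minimizing sequence converges strongly to every $\bla\in\Lambda$. By Lemma~\ref{l-squares}(iii), $\nu:=R\bla$ is then the same for all $\bla\in\Lambda$. If the plates are mutually essentially disjoint, $\Lambda$ is therefore a single point, and by the compactness of $\mathfrak M$ every minimizing sequence converges to it vaguely.

We have shown that the problem is well posed as soon as $\Lambda\subset\mathcal K$. For $\mathcal K=\Ew$ this inclusion holds, which proves (a).

Now let $\mathcal K=\E$. Every $\bla\in\Lambda$ has $\lambda_\pm=\nu^\pm$. By (\ref{classes}), $\Lambda\subset\E$ if $\kappa(\nu^+,\nu^-)<\infty$, and $\Lambda\cap\E=\varnothing$ otherwise. This proves (b), and (c) follows because $\nu^\pm\leqslant\sigma_\pm$.\qed

\subsection{Plates that meet nontangentially}
The following supplement is not needed for Theorem~\ref{th-main}. It gives a geometric condition under which no assumption on the constraint beyond (\ref{bounded}) is required.

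\begin{theorem}\label{th-cone}
Suppose that for some $x_0\in\mathbb R^n$ and $c\in(0,1]$,
\[
|x-y|\geqslant c\bigl(|x-x_0|+|y-x_0|\bigr)\quad\text{for all }x\in A^+,\ y\in A^-.
\]
Then $\E=\Ew$, and hence the standard problem is well posed.
\end{theorem}

\begin{proof}
Take $x_0=0$, and let $C$ denote constants depending only on $n,\alpha,c$. Fix $\bmu\in\Ew$, and put $\rho:=\mu_++\mu_-$, $\beta:=(n-\alpha)/2$, and
\[
D_j:=\{x:\ 2^j\leqslant|x|<2^{j+1}\},\qquad b_j:=2^{-j\beta}\rho(D_j),\qquad j\in\mathbb Z.
\]
Since $\rho(\{0\})=0$, the hypothesis gives
\[
\kappa(\mu_+,\mu_-)\leqslant C\sum_{j,l}2^{-2\beta\max(j,l)}\rho(D_j)\rho(D_l)=C\sum_{j,l}2^{-\beta|j-l|}b_jb_l\leqslant C\sum_jb_j^2.
\]
Let $c2^{j-2}<r\leqslant c2^{j-1}$. An open ball of radius $r$ that meets $A^\pm\cap D_j$ misses $A^\mp$. Hence $|T(R\bmu)(z,r)|\geqslant T(\rho|_{D_j})(z,r)$ for all $z$. As a function of $z$, the right side vanishes for $|z|>2^{j+2}$ and has integral $r^n\rho(D_j)\int\varphi_{0,1}\,dx$. By the Cauchy--Schwarz inequality,
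\[
2^{jn}\rho(D_j)^2\leqslant C\int T(R\bmu)(z,r)^2\,dz.
\]
Integrate against $r^{\alpha-2n-1}\,dr$ over the above range of $r$, and sum over $j$. This yields $\sum b_j^2\leqslant C\|R\bmu\|^2<\infty$, so $\bmu\in\E$ by (\ref{classes}).
\end{proof}

\section{On the sharpness of Theorem~\ref{th-main}}

We now show that the second alternative in Theorem~\ref{th-main}(b) does occur under (\ref{one}). Throughout, $I=\{1,2\}$, $s_1=1$, $s_2=-1$, $g_i=1$ and $a_i=1$.

Let first $n=3$, $\alpha=2$ and $f_i=0$. Take either $x_k=(k,0,0)$ for all $k\geqslant1$, or $x_k=(2^{1-k},0,0)$ for all $k\geqslant1$. Let $S_k^1$ and $S_k^2$ be the spheres centered at $x_k$ with radii $(4^k+1)^{-1}$ and $4^{-k}$, respectively. The closed balls bounded by the $S_k^2$ are pairwise disjoint. Let $\omega_k^i$ be the uniform probability measure on $S_k^i$, and put
\[
\sigma^i:=\omega_1^i+\sum_{k\geqslant2}2^{-k}\omega_k^i,\qquad A_i:=\operatorname{supp}\sigma^i.
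\]
Each $\sigma^i$ has mass $3/2$, and $\overline{A_1}\cap\overline{A_2}$ is $\{\infty\}$ or $\{0\}$, according to the choice of $x_k$. Also $(\omega_1^1,\omega_1^2)\in\E$. Thus all the hypotheses of \cite[Theorem~7.1]{DFHSZ} are satisfied.

\begin{theorem}\label{th-counter}
For these data $\inf_{\E}G=1/3$, and the infimum is not attained.
\end{theorem}

\begin{proof}
By Newton's theorem, the potential of $e_k:=\omega_k^1-\omega_k^2$ equals $1$ on $S_k^1$ and vanishes on and outside $S_k^2$. Hence the $e_k$ are orthonormal for the energy inner product, and for $\bmu\in\E$,
\begin{equation}\label{coeff}
\kappa(R\bmu,e_k)=\mu^1(S_k^1).
\end{equation}
Write $\mu^1(S_k^1)=2^{-k}+u_k$. The normalization gives $\sum u_k=0$, and the constraint gives $u_k\leqslant0$ for $k\geqslant2$. By Bessel's inequality,
\[
G(\bmu)\geqslant\sum_k(2^{-k}+u_k)^2=\frac13+2\sum_k\Bigl(2^{-k}-\frac12\Bigr)u_k+\sum_ku_k^2\geqslant\frac13+\sum_ku_k^2.
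\]
On the other hand, the measures $\mu_N^i:=2^{-N}\omega_1^i+\sum_{k\leqslant N}2^{-k}\omega_k^i$ define $\bmu_N\in\E$ with
\[
R\bmu_N=2^{-N}e_1+\sum_{k\leqslant N}2^{-k}e_k,\qquad G(\bmu_N)\to\frac13.
\]
So the infimum is $1/3$, and a solution would have $\mu^1(S_k^1)=2^{-k}$ for every $k$. But $\kappa\geqslant4^k/2$ on $S_k^1\times S_k^1$. Hence $\kappa(\mu^1,\mu^1)\geqslant\sum_k4^{-k}\cdot4^k/2=\infty$, contrary to $\bmu\in\E$.
\end{proof}

\begin{remark}\label{rem-compl}
The sequence $\bmu_N$ is strong Cauchy. Identity (\ref{coeff}) holds for any pair of positive measures of finite energy on $A_1$ and $A_2$. A strong limit of this kind would thus have $\mu^1(S_k^1)=2^{-k}$ for all $k$, which is impossible. Hence the completeness statements \cite[Theorems~7.3 and~7.4]{DFHSZ} are false as well. Taking $x_k=(k,0,0)$, so that the plates are disjoint, we see that the same is true of \cite[Theorem~1]{Z95} in the form quoted in \cite[Theorem~3.10]{DFHSZ}.
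\end{remark}

No restriction on $n$, $\alpha$ or the position of the touching point removes the difficulty.

\begin{theorem}\label{th-counter2}
For any $n\geqslant3$, $\alpha\in(0,n)$ and $x_0\in\mathbb R^n\cup\{\infty\}$ there are data in Case~{\rm I}, with $\overline{A_1}\cap\overline{A_2}=\{x_0\}$ and $\E\ne\varnothing$, for which the standard problem has no solution.
\end{theorem}

\begin{proof}
Choose disjoint closed cubes $Q_k\not\ni x_0$, $k\geqslant1$, that tend to $x_0$ and are so small that $\kappa\geqslant4^k$ on $Q_k\times Q_k$. Cut $Q_k$ into $4p$ congruent parallel slabs, numbered consecutively. Let $\omega_k^1$ and $\omega_k^2$ be normalized Lebesgue measure on the union of the slabs with numbers congruent to $1$ and to $3$ modulo $4$, respectively.

As $p\to\infty$, the density of $e_k:=\omega_k^1-\omega_k^2$ stays bounded and tends to $0$ weak* in $L^\infty(Q_k)$. The functions $\kappa(x,\cdot)$, $x\in\mathbb R^n$, form a relatively compact subset of $L^1(Q_k)$. So the potential $U_k$ of $e_k$, which is continuous, tends to $0$ uniformly. Fix $p=p(k)$ with $|U_k|\leqslant1$; then $\|e_k\|^2\leqslant2$. Put
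\[
\lambda^i:=\sum_k2^{-k}\omega_k^i,\quad\sigma^i:=2\lambda^i,\quad A_i:=\operatorname{supp}\lambda^i,\quad f_i:=1-s_i\sum_k2^{-k}U_k.
\]
Each $f_i$ is continuous and nonnegative. The series $\sum2^{-k}Te_k$ converges to $T(R\bla)$ pointwise and in $L^2(m)$, so Lemma~\ref{l-squares}(i) gives
\[
G(\bmu)=\|R\bmu-R\bla\|^2+4-\|R\bla\|^2\quad\text{for }\bmu\in\E.
\]
The normalized partial sums of the series for $\bla$ belong to $\E$ and converge strongly to $\bla$. A solution would therefore satisfy $R\bmu=R\bla$, and hence $\mu^1=\lambda^1$. This is impossible, since $\kappa(\lambda^1,\lambda^1)\geqslant\sum_k4^{-k}\cdot4^k=\infty$.
\end{proof}

\end{document}
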